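\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathcal{N}}
\newcommand{\alg}{\operatorname{Alg}\mathcal{N}}
\newcommand{\kn}{\mathcal{K}(\mathcal{N})}
\newcommand{\ess}[1]{\|#1\|_{\mathrm{ess}}}
\numberwithin{equation}{section}

\begin{document}
\title[Multiplication operators on nest algebras]{Short proofs of the compactness criteria for multiplication operators on nest algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $a,b$ belong to the algebra of a nest $\N$ on an arbitrary Hilbert space. We give short, elementary proofs of the theorems of Andreolas and Anoussis that decide when $x\mapsto axb$ is compact and when it is weakly compact. The map is weakly compact exactly when the essential norms of $aP$ and $P^{\perp}b$ can be made simultaneously small with $P\in\N$. Otherwise a single construction yields a copy of $\ell^{\infty}$ on which it is bounded below, even modulo the compact operators.
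\end{abstract}

\maketitle

\section{INTRODUCTION}

Two elements $a,b$ of a Banach algebra determine the \textit{multiplication operator} $M_{a,b}:x\mapsto axb$. On the algebra of all operators on a Hilbert space, its compactness properties are governed by two classical results. By a theorem of Vala \cite{vala}, a non-zero $M_{a,b}$ is compact precisely when both symbols are compact. By a theorem of Akemann and Wright \cite{aw}, it is weakly compact precisely when at least one of them is. For the corresponding questions on prime C*-algebras and on algebras of Banach space operators, see Mathieu \cite{mat} and Saksman and Tylli \cite{st}.

Andreolas and Anoussis \cite{aa} settled both questions for nest algebras. Their compactness criterion \cite[Theorem 2.2]{aa} is proved by separating cases according to the local order structure of the nest. Their weak compactness criterion \cite[Theorem 4.6]{aa} takes more work. Its proof identifies the nest algebra with the second dual of its ideal of compact operators, invokes the Akemann--Wright theorem, constructs orthonormal sequences in different ways in different cases, and estimates sums of almost orthogonal rank one operators. We are not aware of other proofs of these results.

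Here we prove both criteria in full, using only basic functional analysis. In Section 2 we treat compactness. Sufficiency is obtained without cases and without Vala's theorem, from the fact that compact operators improve weak convergence to strong convergence, and strong convergence to norm convergence. Section 3, on weak compactness, contains the main simplification. We cut the nest at a point chosen after a finite-dimensional subspace has been discarded. This works for every nest at once and produces exactly orthogonal vectors, so that neither the estimates nor the duality theory is needed. In Section 4 the same construction gives the theorem of \cite{aa} on the quotient by the compact operators.

Several ingredients are taken from \cite{aa}: the splitting (\ref{split}), the rank one test for compactness, and the idea of embedding $\ell^{\infty}$ through sums $\sum e_n\otimes f_n$ with infinitely repeated coefficients. Our condition $\delta(a,b)=0$ is a variant of the criterion in \cite[Theorem 4.8]{aa}. The weak* argument in Theorem \ref{weak} is that of \cite[Proposition 4.1]{aa}, where it is adapted from \cite{aw}. What we add is Lemma \ref{key} with its uniform construction, the convergence argument in Theorem \ref{compact}, and the short passage from $\delta(a,b)=0$ to the conditions of \cite{aa}.

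We now fix the notation; \cite{dav} is a general reference. The Hilbert space $H$ need not be separable, and closed subspaces are identified with their projections. We write $\mathcal{K}(H)$ for the compact operators, $\ess{c}$ for the distance from $c\in\mathcal{B}(H)$ to $\mathcal{K}(H)$, and $e\otimes f$ for the operator $h\mapsto\langle h,e\rangle f$. Recall that $\|y_ik\|\to0$ whenever $k$ is compact and $(y_i)$ is a bounded net tending strongly to $0$.

A nest $\N$ is a chain of projections that contains $0$ and $I$ and is closed under arbitrary joins and meets. For $N\in\N$ put $N_-=\vee\{P\in\N:P<N\}$ and $N_+=\wedge\{P\in\N:P>N\}$; an empty join is $0$ and an empty meet is $I$. The nest algebra $\alg$ consists of the operators $x$ with $P^{\perp}xP=0$ for all $P\in\N$. It is closed in the weak operator topology (WOT), and we put $\kn=\alg\cap\mathcal{K}(H)$. Throughout, $a,b\in\alg$ and $M_{a,b}$ acts on $\alg$. We write $aP$ and $P^{\perp}b$ for the operators $PaP$ and $P^{\perp}bP^{\perp}$ of \cite{aa}, to which they are equal.

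Three facts about nests will be used. For $x\in\alg$ and $P,N,S\in\N$,
\begin{gather}
axb=aPxb+aP^{\perp}xP^{\perp}b,\label{split}\\
e\otimes f\in\alg\quad\text{if } f\in N \text{ and } e\in N_-^{\perp},\label{rank}\\
S^{\perp}=\vee\{N_-^{\perp}:N>S\},\qquad S=\vee\{N:N_-<S\}.\label{dense}
\end{gather}
The first follows from $P^{\perp}xP=0$. The second, which goes back to Ringrose \cite{ring}, holds because $e\otimes f$ vanishes on each $P<N$ and has range in each $P\geq N$. For the third, note that $N>S$ implies $N_-\geq S$, which gives ``$\geq$'' in both formulas. Equality in the first formula is attained at $N=S_+$ if $S_+>S$, and otherwise follows from $S=\wedge\{N:N>S\}$. Equality in the second is attained at $N=S$ if $S_-<S$, and otherwise follows from $S=\vee\{N:N<S\}$. Since a non-empty chain of subspaces has a linear union, that union is dense in the join of the chain.

\section{COMPACT MULTIPLICATION OPERATORS}

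Let $R=R_a$ be the largest element of $\N$ with $aR=0$, and let $Q=Q_b$ be the smallest with $Q^{\perp}b=0$. Call $N\in\N$ \textit{active} if $aN\neq0$ and $N_-^{\perp}b\neq0$, that is, if $N>R$ and $N_-<Q$. The equivalence of (i) and (iii) below is \cite[Theorem 2.2]{aa}.

\begin{theorem}\label{compact}
If $M_{a,b}\neq0$, the following are equivalent.
\begin{enumerate}
\item[(i)] $M_{a,b}$ is compact.
\item[(ii)] $aN$ and $N_-^{\perp}b$ are compact for every active $N$.
\item[(iii)] Either $R_+=Q$, and $aQ$ and $R^{\perp}b$ are compact; or $R_+\neq Q$, and $aP_+$ and $P_-^{\perp}b$ are compact for every $P\in\N$ with $R<P<Q$.
\end{enumerate}
\end{theorem}

\begin{proof}
Taking $P=R$ in (\ref{split}) shows that $R^{\perp}b\neq0$. Hence $R<Q$, and by (\ref{dense}) an active element exists.

(i)$\Rightarrow$(ii). Let $N$ be active, and choose $f\in N$ and $e\in N_-^{\perp}$ with $af\neq0$ and $b^*e\neq0$. By (\ref{rank}), as $h$ runs over the unit ball of $H$, the operators
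\[
M_{a,b}(e\otimes Nh)=b^*e\otimes aNh,\qquad M_{a,b}(N_-^{\perp}h\otimes f)=b^*N_-^{\perp}h\otimes af
\]
stay in a compact set. Since $\|v\otimes w\|=\|v\|\|w\|$, both $aN$ and $b^*N_-^{\perp}$ are compact.

(ii)$\Rightarrow$(i). The unit ball of $\alg$ is WOT-compact, so it is enough to prove that $\|ax_ib\|\to0$ for every bounded WOT-null net $(x_i)$ in $\alg$. If $N_-<Q$, then $aN$ is compact (possibly zero), so $ax_ih=aNx_ih\to0$ for $h\in N$. If $N>R$, then $b^*N_-^{\perp}$ is compact (possibly zero), so $b^*x_i^*h=b^*N_-^{\perp}x_i^*h\to0$ for $h\in N_-^{\perp}$. By (\ref{dense}),
\begin{equation}\label{strong}
ax_iQ\to0\quad\text{and}\quad b^*x_i^*R^{\perp}\to0\quad\text{strongly}.
\end{equation}
Fix an active $P$. The operators $aP=aPR^{\perp}$ and $P^{\perp}b=QP^{\perp}b$ are compact, and (\ref{split}) gives
\[
\|ax_ib\|\leq\|(b^*x_i^*R^{\perp})(aP)^*\|+\|(aP^{\perp}x_iQ)(P^{\perp}b)\|.
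\]
Both terms tend to $0$, by (\ref{strong}) for the nets $(x_i)$ and $(P^{\perp}x_i)$ respectively.

(ii)$\Leftrightarrow$(iii). The active elements are the $N$ with $R<N<Q$, together with $Q$ if $Q_-<Q$. If $R_+=Q$, then $Q_-=R$ and only $Q$ is active, so the two statements coincide. Let $R_+\neq Q$. For $R<P<Q$ both $P$ and $P_+$ are active, because $(P_+)_-\leq P$; thus (ii) implies (iii). Conversely, (iii) with $P=N$ covers every $N$ with $R<N<Q$. If $Q_-<Q$, then $(Q_-)_+=Q$, so $R<Q_-<Q$, and (iii) with $P=Q_-$ covers $N=Q$.
\end{proof}

\section{WEAKLY COMPACT MULTIPLICATION OPERATORS}

The quantity that controls weak compactness is
\[
\delta(a,b)=\inf_{P\in\N}\max\{\ess{aP},\ess{P^{\perp}b}\}.
\]
We begin with a standard observation about the essential norm.

\begin{lemma}\label{vector}
Let $c\in\mathcal{B}(H)$, let $D\subseteq H$ be a linear subspace with closure $S$, and suppose that $\ess{cS}>\varepsilon>0$. For every finite-dimensional subspace $F$ of $H$ there is a unit vector $h\in D\cap F^{\perp}$ with $\|ch\|>\varepsilon$.
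\end{lemma}

\begin{proof}
Write $D=(D\cap F^{\perp})+G$ with $\dim G<\infty$, and let $E$ be the closure of $D\cap F^{\perp}$. The subspace $E+G$ is closed, so it equals $S$. Thus $S-E$ has finite rank and $\|cE\|\geq\ess{cS}>\varepsilon$. As $D\cap F^{\perp}$ is dense in $E$, the lemma follows.
\end{proof}

The next lemma supplies the whole necessity part of the theorem.

\begin{lemma}\label{key}
If $0<\varepsilon<\delta(a,b)$, there is a linear isometry $u:\ell^{\infty}\to\alg$ such that
\[
\ess{a\,u(t)\,b}\geq\varepsilon^2\|t\|_{\infty}\qquad(t\in\ell^{\infty}).
\]
\end{lemma}

\begin{proof}
We claim that for every finite-dimensional $F\subseteq H$ there are unit vectors $e,f\in F^{\perp}$ with
\begin{equation}\label{pair}
e\otimes f\in\alg,\qquad\|af\|>\varepsilon,\qquad\|b^*e\|>\varepsilon.
\end{equation}
Let $D$ be the union of all $P\in\N$ such that the restriction of $a$ to $P\cap F^{\perp}$ has norm at most $\varepsilon$, and let $S\in\N$ be the closure of $D$. Lemma \ref{vector} shows that $\ess{aS}\leq\varepsilon$. Since $\varepsilon<\delta(a,b)$, we must have $\ess{b^*S^{\perp}}>\varepsilon$; in particular $S\neq I$. By (\ref{dense}), Lemma \ref{vector} now applies to $b^*$ and $\bigcup_{N>S}N_-^{\perp}$. It gives some $N>S$ and a unit vector $e\in N_-^{\perp}\cap F^{\perp}$ with $\|b^*e\|>\varepsilon$. Because $N>S$, the definition of $S$ gives a unit vector $f\in N\cap F^{\perp}$ with $\|af\|>\varepsilon$. In view of (\ref{rank}), the claim is proved.

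Choose pairs $e_n,f_n$ satisfying (\ref{pair}) recursively, taking for $F$ the span of the vectors $e_j$, $f_j$, $bb^*e_j$ with $j<n$. Then each of the sequences $(e_n)$, $(f_n)$ and $g_n=b^*e_n/\|b^*e_n\|$ is orthonormal. Let $\sigma:\mathbb{N}\to\mathbb{N}$ take every value infinitely often, and put
\[
u(t)=\sum_n t_{\sigma(n)}\,e_n\otimes f_n.
\]
The series converges strongly to an element of $\alg$ of norm $\|t\|_{\infty}$, and
\[
a\,u(t)\,b\,g_n=t_{\sigma(n)}\|b^*e_n\|\,af_n.
\]
Compact operators send $(g_n)$ to a null sequence. Therefore
\[
\ess{a\,u(t)\,b}\geq\limsup_n\|a\,u(t)\,b\,g_n\|\geq\varepsilon^2\limsup_n|t_{\sigma(n)}|=\varepsilon^2\|t\|_{\infty}.\qedhere
\]
\end{proof}

Following \cite{aa}, we set
\[
U_a=\vee\{P\in\N:aP\in\mathcal{K}(H)\},\qquad L_b=\wedge\{P\in\N:P^{\perp}b\in\mathcal{K}(H)\}.
\]
For $P\in\N$, the operator $aP$ is compact if $P<U_a$, and $P^{\perp}b$ is compact if $P>L_b$. The equivalence of (i) and (iv) below is \cite[Theorem 4.6]{aa}, and that of (i) and (ii) is \cite[Corollary 4.2]{aa}.

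\begin{theorem}\label{weak}
For $a,b\in\alg$ the following are equivalent.
\begin{enumerate}
\item[(i)] $M_{a,b}$ is weakly compact.
\item[(ii)] $axb$ is compact for every $x\in\alg$.
\item[(iii)] $\delta(a,b)=0$.
\item[(iv)] One of these four alternatives holds:
\begin{enumerate}
\item[(1)] $U_a>L_b$;
\item[(2)] $U_a=L_b=S$, and $aS$ and $S^{\perp}b$ are compact;
\item[(3)] $U_a=L_b=S$, $aS$ is compact, $S^{\perp}b$ is not, and $\inf_{P>S}\|a(P-S)\|=0$;
\item[(4)] $U_a=L_b=S$, $S^{\perp}b$ is compact, $aS$ is not, and $\inf_{P<S}\|(S-P)b\|=0$.
\end{enumerate}
\end{enumerate}
The infima are taken over elements $P$ of $\N$.
\end{theorem}

\begin{proof}
(i)$\Rightarrow$(iii). If $\delta(a,b)>0$, Lemma \ref{key} makes $M_{a,b}u$ an isomorphic embedding of the non-reflexive space $\ell^{\infty}$. So $M_{a,b}$ is not weakly compact.

(iii)$\Rightarrow$(ii). By (\ref{split}), $\ess{axb}\leq(\|a\|+\|b\|)\|x\|\,\delta(a,b)$.

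(ii)$\Rightarrow$(i). The unit ball of $\alg$ is weak* compact and $M_{a,b}$ is weak* continuous, so the image of the ball is a weak* compact subset of $\mathcal{B}(H)$ lying in $\mathcal{K}(H)$. On $\mathcal{K}(H)$ the weak* and weak topologies agree, both being defined by the trace class. Hence the image is weakly compact.

It remains to translate (iii) into (iv) and back.

(iv)$\Rightarrow$(iii). Under (1) there is a $P>L_b$ with $aP$ compact, and then $P^{\perp}b$ is compact too. Under (2) take $P=S$. Under (3), every $P>S$ has $\ess{P^{\perp}b}=0$ and $\ess{aP}\leq\|a(P-S)\|$. Under (4), every $P<S$ has $\ess{aP}=0$ and $\ess{P^{\perp}b}\leq\|(S-P)b\|$.

(iii)$\Rightarrow$(iv). Choose $P_n\in\N$ with $\ess{aP_n}\to0$ and $\ess{P_n^{\perp}b}\to0$. Every sequence in a chain has a monotone subsequence, so we may assume that $(P_n)$ is monotone, with strong limit $S\in\N$.

Suppose that $(P_n)$ is non-increasing. The numbers $\ess{P_n^{\perp}b}$ are then non-decreasing and tend to $0$, so every $P_n^{\perp}b$ is compact. Also $aS$ is compact, since $\ess{aS}\leq\ess{aP_n}$. Thus $L_b\leq S\leq U_a$. For compact $k$ and $n\geq m$ we have
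\[
\|a(P_n-S)\|\leq\|aP_m-k\|+\|(P_n-S)k^*\|,
\]
and the last term tends to $0$ as $n\to\infty$. Hence $\limsup_n\|a(P_n-S)\|\leq\ess{aP_m}$ for all $m$, so $\|a(P_n-S)\|\to0$. If (1) and (2) fail, then $U_a=L_b=S$ and $S^{\perp}b$ is not compact. This forces $P_n>S$ for all $n$, and (3) holds.

If $(P_n)$ is non-decreasing, apply the same argument to the non-increasing sequence $(P_n^{\perp})$, with $b^*$ in place of $a$ and $a^*$ in place of $b$. It shows that every $aP_n$ is compact, that $S^{\perp}b$ is compact, and that $\|(S-P_n)b\|\to0$. Again $L_b\leq S\leq U_a$. If (1) and (2) fail, then $aS$ is not compact, so $P_n<S$ for all $n$, and (4) holds.
\end{proof}

\begin{remark}
For $\N=\{0,I\}$ we have $\delta(a,b)=\min\{\ess{a},\ess{b}\}$, and the only active element for non-zero $a,b$ is $I$. The theorem of Akemann and Wright and the Hilbert space case of Vala's theorem are therefore recovered; neither was used above.
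\end{remark}

\section{MULTIPLICATION OPERATORS ON $\alg/\kn$}

Let $\pi:\alg\to\alg/\kn$ be the quotient map. Since Lemma \ref{key} bounds the essential norm from below, \cite[Theorem 5.1]{aa} needs no further construction.

\begin{theorem}
The operator $M_{\pi(a),\pi(b)}$ on $\alg/\kn$ is weakly compact if and only if it is zero.
\end{theorem}

\begin{proof}
Suppose that it is not zero. Then some $axb$ with $x\in\alg$ is not compact, so $\delta(a,b)>0$ by Theorem \ref{weak}. With $\varepsilon$ and $u$ as in Lemma \ref{key},
\[
\|M_{\pi(a),\pi(b)}\,\pi(u(t))\|\geq\ess{a\,u(t)\,b}\geq\varepsilon^2\|t\|_{\infty}\qquad(t\in\ell^{\infty}).
\]
Thus $M_{\pi(a),\pi(b)}\pi u$ embeds $\ell^{\infty}$ isomorphically, and $M_{\pi(a),\pi(b)}$ is not weakly compact. The converse is trivial.
\end{proof}

\begin{thebibliography}{9}

\bibitem{aw} C. A. Akemann and S. Wright, \textit{Compact actions on C*-algebras}, Glasgow Math. J. \textbf{21} (1980), 143--149.

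\bibitem{aa} G. Andreolas and M. Anoussis, \textit{Compact multiplication operators on nest algebras}, J. Operator Theory \textbf{77} (2017), 171--189. Results are cited by their numbers in arXiv:1606.00171.

\bibitem{dav} K. R. Davidson, \textit{Nest algebras}, Longman Scientific \& Technical, 1988.

\bibitem{mat} M. Mathieu, \textit{Elementary operators on prime C*-algebras II}, Glasgow Math. J. \textbf{30} (1988), 275--284.

\bibitem{ring} J. R. Ringrose, \textit{On some algebras of operators}, Proc. London Math. Soc. (3) \textbf{15} (1965), 61--83.

\bibitem{st} E. Saksman and H.-O. Tylli, \textit{Weak compactness of multiplication operators on spaces of bounded linear operators}, Math. Scand. \textbf{70} (1992), 91--111.

\bibitem{vala} K. Vala, \textit{On compact sets of compact operators}, Ann. Acad. Sci. Fenn. Ser. A I \textbf{351} (1964).

\end{thebibliography}

\end{document}
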